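\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newenvironment{Proof}{\noindent{\sc Proof.}}{\qed}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\XX{{\mathbb X}}
\def\ZZ{{\mathbb Z}}
\def\C{{\mathcal C}}
\def\HH{{\mathcal H}}
\def\N{{\mathcal N}}
\def\Sc{{\mathcal S}}
\def\e{\epsilon}
\def\MZ{{\rm MZ}}
\def\dens{\mathop{\rm dens}}
\def\im{\mathop{\rm Im}}

\begin{document}

\title{Marcinkiewicz--Zygmund measures with derivatives on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\XX$ be a compact Riemannian manifold of dimension $d$, and let $\Pi_L$ be the span of the Laplace eigenfunctions of frequency at most $L$. We prove that every measure which satisfies a Marcinkiewicz--Zygmund inequality on $\Pi_L$ also satisfies one on $\Pi_{\gamma L}$ for every $\gamma<m/d$, once the derivatives of order less than $m$ are sampled along with the values. No condition on the mesh norm is needed. When $d$ divides $m$, the factor $m/d$ is best possible on every manifold, even for sets with $(1+\e)\dim\Pi_L$ nodes. Behind this is an intrinsic criterion: a single number $\omega$, defined by an extremal problem for plurisubharmonic functions, places the critical bandwidth between $m\omega$ and $(m+d-1)\omega$ for all $m$. As a consequence, the derivatives of order at most $2d$ at the nodes of any positive quadrature formula exact on $\Pi_L$ determine the whole of $\Pi_L$ in a stable manner.
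\end{abstract}

\section{Introduction}

The inequality of Marcinkiewicz and Zygmund \cite[Chapter~X]{zygmund} says that for $1<p<\infty$ and every trigonometric polynomial $S$ of order at most $n$,
\begin{equation}\label{classical}
c_1\int_0^{2\pi}|S(x)|^pdx\le \frac1{2n+1}\sum_{j=0}^{2n}\Big|S\Big(\frac{2\pi j}{2n+1}\Big)\Big|^p\le c_2\int_0^{2\pi}|S(x)|^pdx,
\end{equation}
with constants that depend only on $p$. Suppose that the scaled derivatives $n^{-r}S^{(r)}$, $r<m$, are included in the middle term. Then the same nodes serve for polynomials of about $m$ times the order \cite{yxu}. For irregular sampling on the line, the density theorems in \cite{grs} give the same factor $m$.

Filbir and Mhaskar \cite{fm} studied Marcinkiewicz--Zygmund (MZ) inequalities for the spaces $\Pi_L$ of diffusion polynomials on a compact manifold, with a general measure in place of the sum in (\ref{classical}). They described the measures which satisfy such inequalities through the masses of small balls. They also proved that a positive quadrature formula satisfies an MZ inequality for polynomials whose degree is a fixed fraction of its order. Both results lose a factor in the degree. In the first, this factor depends on the constants in the MZ inequality. In the second, the example of the circle shows that the fraction cannot exceed $1/2$.

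We ask how much an MZ inequality implies \emph{by itself} about polynomials of higher degree, if derivatives may be sampled as well. Two kinds of earlier results bear on this question.

Necessary density conditions in the spirit of Landau \cite{landau} were proved by Marzo \cite{marzo} on the sphere, and by Ortega-Cerd\`a and Pridhnani \cite{op} on compact manifolds. In dimension $d$ there are
\begin{equation}\label{bm}
b_m:=\binom{m+d-1}{d}
\end{equation}
partial derivatives of order less than $m$. For a set with about $\dim\Pi_L$ nodes, counting therefore limits the gain in the degree to the factor $b_m^{1/d}$. For $d\ge2$, however, density is far from sufficient.

Sufficient conditions for sampling with derivatives in $\RR^d$ were given by Adcock, Gataric and Hansen \cite{agh} in terms of the mesh norm. An MZ set can have holes of radius $R/L$ with $R$ arbitrarily large, at the price of larger constants. So conditions of this kind do not give a factor valid for all MZ sets.

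We show that there is such a universal factor, and that it is $m/d$. More generally, an MZ inequality on $\Pi_L$ with derivatives of order less than $k$ implies one on $\Pi_{\gamma L}$ with derivatives of order less than $m$, whenever
$$
\gamma<\frac{m}{k+d-1}.
$$
On every manifold we construct MZ sets with $(1+\e)\dim\Pi_L$ nodes for which the gain is the staircase function $\lceil m/d\rceil$, up to a factor $1+\e$. This shows that the bound is sharp. For these sets the derivatives of orders $1,\dots,d-1$ give almost no gain. At the other extreme, there are sets of the same size which attain the counting bound $b_m^{1/d}$ for all $m$ simultaneously. The excess $\e$ is natural here: on spheres of dimension at least two it cannot be removed even for $m=1$, by the results of Ortega-Cerd\`a \cite{oc}, Wan \cite{wan} and Huang \cite{huang}.

For positive quadrature formulas of order $L$ we obtain MZ inequalities on $\Pi_{\gamma L}$ for every $\gamma<\max(1/2,m/(2d))$. This range is optimal up to an absolute constant factor. In particular, the loss of degree in \cite{fm} disappears when derivatives of order at most $2d$ are used.

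The main analytic idea is borrowed from transcendental number theory. Waldschmidt \cite{wald} and Skoda \cite{skoda} used the existence theorem of H\"ormander and Bombieri \cite{bombieri} to compare the least degrees of algebraic polynomials with prescribed multiplicities on a finite set; see also \cite{demailly}. We apply their argument to functions of exponential type and infinite sets. We then pass to the manifold by Beurling's method of weak limits \cite{beurling}. Local Paley--Wiener limits of polynomial spaces are also used in \cite{huang}, and a pointwise estimate with a maximal function, similar to (\ref{pointwise}) below, occurs in \cite[Lemma~4.3]{xuxu}. Our staircase examples are periodic versions of the lattices of Chung and Yao \cite{cy}, which are known in algebra as star configurations \cite{bh}. In the plane, such sets were used for interpolation without derivatives by Lyubarskii and Rashkovskii \cite{lr}. The examples at the other extreme rest on a theorem of Alexander and Hirschowitz \cite{ah}.

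Several things are not achieved here. The constants come from compactness and are not explicit. We do not treat the endpoint values of $\gamma$. For quadrature formulas we find the order of the optimal factor, but not its exact value. The problem of the least number of nodes in an equal weight formula, discussed in \cite{xuxu}, is not advanced by our results.

Section~\ref{assumesect} fixes the setting, and Section~\ref{mzsect} contains the definitions. The theorems are stated in Section~\ref{mainsect}. Section~\ref{prepsect} develops the tools, and the proofs are completed in Section~\ref{proofsect}.

\section{Assumptions}\label{assumesect}

Throughout, $\XX$ is a smooth, closed, connected Riemannian manifold of dimension $d\ge1$. Its distance is $\rho$, its volume measure is $\mu$, and $B(x,r)$ is the closed ball of radius $r$ about $x$. Let $\{\phi_k\}$ be a real orthonormal basis of eigenfunctions of the Laplace--Beltrami operator, with eigenvalues $\ell_k^2$, where $0=\ell_0<\ell_1\le\cdots$. The complex span of $\{\phi_k:\ell_k\le L\}$ is $\Pi_L$. Write $\sigma_d$ for $(2\pi)^{-d}$ times the volume of the unit ball of $\RR^d$. Then Weyl's law reads
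\begin{equation}\label{weyl}
\dim\Pi_L=(\sigma_d+o(1))\mu(\XX)L^d .
\end{equation}

Let $\HH$ be the class of real, even, smooth, compactly supported functions on $\RR$. For $h\in\HH$ put
$$
\Phi_{h,L}(x,y):=\sum_kh(\ell_k/L)\phi_k(x)\phi_k(y),\qquad
K_h(z):=(2\pi)^{-d}\int_{\RR^d}h(|\xi|)e^{i\xi\cdot z}d\xi .
$$
Let $L_n\to\infty$. A \emph{blow-up} at the points $x_n\in\XX$ is a sequence of maps
$$
e_n(z):=\exp_{x_n}(I_nz/L_n),\qquad |z|<\iota L_n,
$$
where $I_n:\RR^d\to T_{x_n}\XX$ are linear isometries and $\iota$ is the injectivity radius. The pullback of the metric by $e_n$, multiplied by $L_n^2$, converges to the Euclidean metric in $C^\infty$ on compact sets.

We use the following standard facts, in which $\nabla^j$ is the $j$-th covariant derivative. Part (a) is in \cite[Section~4]{gm}. Part (b) follows by integrating the off-diagonal Weyl law \cite[Theorem~4.4]{hor68} against $-h'$. Both also follow from \cite[Theorem~14.9]{zworski}.

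\begin{prop}\label{kernelprop}
Let $h\in\HH$.

\noindent{\rm (a)} For all integers $j,S\ge0$ there is a constant $c$ such that
$$
|\nabla_x^j\Phi_{h,L}(x,y)|\le cL^{d+j}(1+L\rho(x,y))^{-S},\qquad x,y\in\XX,\ L\ge1 .
$$
{\rm (b)} For every blow-up, $L_n^{-d}\Phi_{h,L_n}(e_n(z),e_n(w))\to K_h(z-w)$ locally uniformly.
\end{prop}

\noindent\textbf{Constant convention:} \emph{The letter $c$ stands for positive constants which may change from line to line. They may depend on $\XX$ and on the parameters fixed in the statement at hand. They never depend on $L$, on the index $n$, on points of $\XX$, or on the polynomial being estimated.}

\section{MZ measures}\label{mzsect}

All measures on $\XX$ are finite, positive Borel measures, and $\|\cdot\|_{\nu;p}$ is the norm of $L^p(\nu)$. For a smooth function $f$ on $\XX$ and an integer $m\ge1$, let
$$
J_{m,L}f:=\sum_{j=0}^{m-1}L^{-j}|\nabla^jf| .
$$
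On $\RR^d$ we write $J_mf$ for the same expression with $L=1$. We say that $f$ \emph{vanishes to order $m$} on a set if $J_mf=0$ there.

\begin{definition}
We write $\nu\in\MZ(L,m,p,A)$ if
$$
A^{-1}\|P\|_{\mu;p}\le\|J_{m,L}P\|_{\nu;p}\le A\|P\|_{\mu;p},\qquad P\in\Pi_L .
$$
\end{definition}

The case $m=1$ is the one studied in \cite{fm}. With a finite set $\C_L\subset\XX$ we associate the measure
\begin{equation}\label{counting}
\nu_L:=L^{-d}\sum_{x\in\C_L}\delta_x .
\end{equation}

A sequence $\N=\{(\nu_n,L_n)\}$ with $L_n\to\infty$ is a \emph{regular family} if
$$
\sup_n\sup_{x\in\XX}L_n^d\,\nu_n(B(x,1/L_n))<\infty .
$$
Its \emph{critical bandwidth} $\gamma_m(\N;p)$ is the supremum of those $\gamma>0$ for which there is an $A$ with $\nu_n\in\MZ(\gamma L_n,m,p,A)$ for all large $n$. It is $0$ if there is no such $\gamma$.

For a regular family and a blow-up, the measures $U\mapsto L_n^d\nu_n(e_n(U))$ are uniformly bounded on each compact subset of $\RR^d$. Hence they converge vaguely along a subsequence. We call any such limit a \emph{tangent measure} of $\N$. Its support, which may be empty, is a \emph{tangent set}.

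Let $\Sc_\tau$ be the space of Schwartz functions on $\RR^d$ whose Fourier transforms are supported in $\{|\xi|\le\tau\}$.

\begin{definition}
Let $E\subseteq\RR^d$.

\noindent{\rm (a)} $\omega_m(E)$ is the infimum of all $\tau>0$ such that some nonzero $f\in\Sc_\tau$ vanishes to order $m$ on $E$.

\noindent{\rm (b)} $\omega(E)$ is the infimum of all $\tau>0$ for which there is a plurisubharmonic function $u\not\equiv-\infty$ on $\CC^d$ with $u(z)\le\tau|\im z|$ everywhere, and
$$
u(z)\le\log|z-a|+O(1)\quad\mbox{as }z\to a,\qquad\mbox{for each }a\in E .
$$
The infimum of the empty set is $\infty$. For a regular family, $\omega(\N)$ is the infimum of $\omega(E)$ over its tangent sets.
\end{definition}

The number $\omega(E)$ is an analogue of the Waldschmidt constant of a finite set. The definition of $\omega(\N)$ involves neither the eigenfunctions nor $m$ and $p$.

Clearly, $\omega_m$ is invariant under translations and increases with the set. If $f\in\Sc_\tau$ and $M$ is an invertible matrix, then $f\circ M\in\Sc_{\tau\|M\|}$. Therefore
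\begin{equation}\label{linearchange}
\|M\|^{-1}\omega_m(E)\le\omega_m(ME)\le\|M^{-1}\|\,\omega_m(E).
\end{equation}

\section{Main theorems}\label{mainsect}

The first theorem gives the rate at which derivatives can be exchanged for degree. The range of $\gamma$ does not depend on the constant $A$.

\begin{theorem}\label{exchangetheo}
Let $k,m\ge1$ be integers, $1\le p<\infty$, $A\ge1$, and
\begin{equation}\label{range}
0<\gamma<\frac{m}{k+d-1}.
\end{equation}
There are constants $B$ and $L_0$ such that if $L\ge L_0$ and $\nu\in\MZ(L,k,p,A)$, then $\nu\in\MZ(\gamma L,m,q,B)$ for every $q$ with $1\le q\le\infty$.
\end{theorem}

With $q=1$, the Hahn--Banach theorem turns the conclusion into a quadrature formula. There are tensor fields $W_j$, bounded independently of $L$ and $\nu$, such that
$$
\int_\XX P\,d\mu=\sum_{j=0}^{m-1}L^{-j}\int_\XX\langle\nabla^jP,W_j\rangle\,d\nu,\qquad P\in\Pi_{\gamma L}.
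$$

The next theorem is the intrinsic criterion.

\begin{theorem}\label{intrinsictheo}
Let $\N$ be a regular family, $m\ge1$, and $1\le p<\infty$. Then $\gamma_m(\N;p)$ is the infimum of $\omega_m(E)$ over the tangent sets $E$ of $\N$. Moreover,
\begin{equation}\label{sandwich}
m\,\omega(\N)\le\gamma_m(\N;p)\le(m+d-1)\,\omega(\N).
\end{equation}
\end{theorem}

Consider MZ sets with at most $(1+\e)\dim\Pi_L$ nodes. By Theorem~\ref{exchangetheo} and (\ref{weyl}), their critical bandwidths lie between $m/d$ and $((1+\e)b_m)^{1/d}$. Both extremes occur.

\begin{theorem}\label{extremaltheo}
Let $\e>0$. In each of the following two parts, there are finite sets $\C_L\subset\XX$, with $|\C_L|\le(1+\e)\dim\Pi_L$ for large $L$, whose measures {\rm(\ref{counting})} have the stated property. The sets do not depend on $m$ or $p$.

\noindent{\rm (a)} For each $m\ge1$ there is a constant $B$ such that $\nu_L\in\MZ(\lceil m/d\rceil L,m,p,B)$ for $1\le p\le\infty$ and all large $L$. However, for each $m\ge1$ and $1\le p\le\infty$,
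\begin{equation}\label{failure}
\lim_{L\to\infty}\ \inf\big\{\|J_{m,L}P\|_{\nu_L;p}:\ P\in\Pi_{(1+\e)\lceil m/d\rceil L},\ \|P\|_{\mu;p}=1\big\}=0 .
\end{equation}
{\rm (b)} For each $m\ge1$ there is a constant $B$ such that $\nu_L\in\MZ(b_m^{1/d}L,m,p,B)$ for $1\le p\le\infty$ and all large $L$.
\end{theorem}

By part (a), the bound in (\ref{range}) cannot be replaced by any number larger than $\lceil m/d\rceil/\lceil k/d\rceil$. This ratio equals $m/(k+d-1)$ whenever $d$ divides both $m$ and $k-1$. In all these cases Theorem~\ref{exchangetheo} is sharp on every manifold.

We call $\nu$ a \emph{positive quadrature measure of order $L$} if $\int P\,d\nu=\int P\,d\mu$ for all $P\in\Pi_L$.

\begin{theorem}\label{quadtheo}
Let $m\ge1$.

\noindent{\rm (a)} Let $0<\gamma<\max(1/2,m/(2d))$. There are constants $B$ and $L_0$ such that every positive quadrature measure of order $L\ge L_0$ belongs to $\MZ(\gamma L,m,p,B)$ for $1\le p\le\infty$. In particular, one may take $\gamma=1$ when $m=2d+1$.

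\noindent{\rm (b)} The assertion of part {\rm(a)} is false for $\gamma>b_m^{1/d}$, and hence for $\gamma>4e\max(1/2,m/(2d))$.
\end{theorem}

\section{Preparatory results}\label{prepsect}

Section~\ref{complexsect} compares the numbers $\omega_m$ with $\omega$. Section~\ref{limitsect} relates them to MZ inequalities. Section~\ref{periodicsect} constructs the extremal sets in $\RR^d$ and carries them to $\XX$.

\subsection{Multiple zeros of entire functions}\label{complexsect}

We need the theorem of H\"ormander and Bombieri in the following form \cite[Theorems~4.4.4 and 4.4.5]{horbook}. Here $dV$ is Lebesgue measure on $\CC^d$.

\begin{prop}\label{hbprop}
If $\varphi\not\equiv-\infty$ is plurisubharmonic on $\CC^d$, then there is an entire function $F\not\equiv0$ with
\begin{equation}\label{hb}
\int_{\CC^d}|F(z)|^2e^{-\varphi(z)}(1+|z|^2)^{-3d}dV(z)<\infty .
\end{equation}
\end{prop}

\begin{prop}\label{skodaprop}
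For every $E\subseteq\RR^d$ and $m\ge1$,
\begin{equation}\label{flatsandwich}
m\,\omega(E)\le\omega_m(E)\le(m+d-1)\,\omega(E).
\end{equation}
Consequently, for all $k,m\ge1$,
\begin{equation}\label{flatexchange}
\omega_m(E)\ge\frac{m}{k+d-1}\,\omega_k(E).
\end{equation}
\end{prop}

\begin{Proof}
Let $0\ne f\in\Sc_\tau$ vanish to order $m$ on $E$. It extends to an entire function. After multiplication by a constant, this extension satisfies $|f(z)|\le e^{\tau|\im z|}$. Also $|f(z)|=O(|z-a|^m)$ near each $a\in E$. Hence $u=m^{-1}\log|f|$ shows that $\omega(E)\le\tau/m$. This is the first inequality in (\ref{flatsandwich}).

For the second, let $u$ and $\tau$ be as in the definition of $\omega(E)$, and put $s=m+d-1$. Take $F$ from Proposition~\ref{hbprop} with $\varphi=2su$.

Let $a\in E$. Since $e^{-\varphi(z)}$ is at least a constant times $|z-a|^{-2s}$ near $a$, the function $|F|^2|z-a|^{-2s}$ is integrable there. Suppose that the Taylor series of $F$ at $a$ starts in degree $j$. The mean of $|F|^2$ on the sphere $|z-a|=r$ is then comparable to $r^{2j}$ for small $r$. So $\int_0^1r^{2j-2s+2d-1}dr<\infty$, which means $j>s-d=m-1$. Thus $F$ vanishes to order $m$ on $E$.

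Next, apply the mean value inequality to $|F|^2$ on the unit ball about $z$. Together with (\ref{hb}) and $\varphi\le2s\tau|\im z|$, it gives
$$
|F(z)|\le c(1+|z|)^{3d}e^{s\tau|\im z|},\qquad z\in\CC^d .
$$
By the Paley--Wiener--Schwartz theorem, the restriction of $F$ to $\RR^d$ has its spectrum in $\{|\xi|\le s\tau\}$. By Cauchy's estimates, all its derivatives have polynomial growth on $\RR^d$. For $\delta>0$ and $0\ne g\in\Sc_\delta$, the product $Fg$ is therefore a nonzero element of $\Sc_{s\tau+\delta}$ which vanishes to order $m$ on $E$. Hence $\omega_m(E)\le s\tau$.

Finally, (\ref{flatexchange}) follows by using (\ref{flatsandwich}) once for $m$ and once for $k$.
\end{Proof}

\subsection{Localized kernels and tangent measures}\label{limitsect}

Let $L\ge1$, and suppose that $\nu(B(x,1/L))\le ML^{-d}$ for all $x$. A covering argument gives $\nu(B(x,r/L))\le cMr^dL^{-d}$ for $r\ge1$. Summing over dyadic annuli, we get
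\begin{equation}\label{tail}
L^d\int_{\rho(x,y)\ge R/L}(1+L\rho(x,y))^{-d-1}d\nu(y)\le\frac{cM}{1+R},\qquad R\ge0 .
\end{equation}
This applies in particular to $\nu=\mu$. Define
$$
T_\nu g(x):=L^d\int_\XX(1+L\rho(x,y))^{-d-1}g(y)\,d\nu(y).
$$
By (\ref{tail}) and Schur's test,
\begin{equation}\label{schur}
\|T_\nu g\|_{\mu;p}\le c\|g\|_{\nu;p},\qquad\|T_\mu g\|_{\nu;p}\le c\|g\|_{\mu;p},\qquad1\le p\le\infty,
\end{equation}
where $c$ depends only on $\XX$ and $M$.

\begin{lemma}\label{convlemma}
Let $\{e_n\}$ be a blow-up at the points $x_n$, let $h\in\HH$, and let $s\in\RR$. Let $g_n$ be continuous functions on $\XX$ with $|g_n(y)|\le c(1+L_n\rho(x_n,y))^s$, and put
$$
G_n(x):=\int_\XX\Phi_{h,L_n}(x,y)g_n(y)\,d\mu(y).
$$
Then for each $m$,
\begin{equation}\label{weighted}
J_{m,L_n}G_n(x)\le c(1+L_n\rho(x_n,x))^s,\qquad x\in\XX,
\end{equation}
and the sequence $G_n\circ e_n$ is precompact in $C^\infty$ on compact sets. If $g_n\circ e_n\to g$ locally uniformly, then $G_n\circ e_n\to K_h*g$ and $(J_{m,L_n}G_n)\circ e_n\to J_m(K_h*g)$ locally uniformly.
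\end{lemma}

\begin{Proof}
We have
$$
(1+L_n\rho(x_n,y))^s\le(1+L_n\rho(x_n,x))^s(1+L_n\rho(x,y))^{|s|}.
$$
So (\ref{weighted}) follows from (\ref{tail}) and Proposition~\ref{kernelprop}(a) with $S\ge|s|+d+1$.

The function $(L_n^{-j}|\nabla^jG_n|)\circ e_n$ is the norm of the $j$-th covariant derivative of $G_n\circ e_n$ in the rescaled metric. These metrics converge smoothly, so the Arzel\`a--Ascoli theorem gives the precompactness.

To identify the limit, fix $z$ and split the integral for $G_n(e_n(z))$ at distance $R/L_n$ from $e_n(z)$. The outer part is $O(1/R)$ by (\ref{tail}). By Proposition~\ref{kernelprop}(b), the inner part tends to $\int_{|w-z|<R}K_h(z-w)g(w)\,dw$. Letting $R\to\infty$ gives the pointwise limit $K_h*g$. Precompactness then gives the convergence of all derivatives.
\end{Proof}

The next lemma is a version of results in \cite[Section~5]{fm}. We include a proof because we do not make the product assumption of that paper.

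\begin{lemma}\label{reglemma}
Let $1\le p<\infty$, $A\ge1$, and let $L$ be sufficiently large. Suppose that either $\|P\|_{\nu;p}\le A\|P\|_{\mu;p}$ for all $P\in\Pi_L$, or $\nu$ is a positive quadrature measure of order $L$. Then $\nu(B(x,1/L))\le cL^{-d}$ for all $x\in\XX$, with $c$ independent of $\nu$.
\end{lemma}

\begin{Proof}
Let $\psi\ge0$ be a nonzero smooth radial function supported in $\{|\xi|\le1/2\}$. Define $h\in\HH$ by $h(|\xi|)=(\psi*\psi)(\xi)$. Then $K_h\ge0$ on $\RR^d$, $K_h>0$ on the closed unit ball, and $\Phi_{h,L}(x,\cdot)\in\Pi_L$. By Proposition~\ref{kernelprop}, with $S=d+2$ in part (a), there are numbers $\e_L\to0$ such that for large $L$,
\begin{align*}
\Phi_{h,L}(x,y)&\ge cL^d&&\mbox{if }\rho(x,y)\le1/L,\\
\Phi_{h,L}(x,y)&\ge-\e_LL^d(1+L\rho(x,y))^{-d-1}&&\mbox{for all }x,y .
\end{align*}

In the first case take $P=\Phi_{h,L}(x,\cdot)$. Then $\|P\|_{\mu;p}^p\le cL^{d(p-1)}$, while $\|P\|_{\nu;p}^p\ge cL^{dp}\nu(B(x,1/L))$. The claim follows.

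In the second case put $M=\sup_xL^d\nu(B(x,1/L))$, which is finite. By exactness and (\ref{tail}),
$$
h(0)=\int_\XX\Phi_{h,L}(x,y)\,d\nu(y)\ge cL^d\nu(B(x,1/L))-O(\e_L)M .
$$
Taking the supremum over $x$ gives $M\le c$ for large $L$.
\end{Proof}

\begin{prop}\label{transferprop}
Let $\N=\{(\nu_n,L_n)\}$ be a regular family, $m\ge1$, and $\gamma>0$.

\noindent{\rm (a)} Suppose that $\omega_m(E)>\gamma$ for every tangent set $E$. Then there is a constant $B$ such that $\nu_n\in\MZ(\gamma L_n,m,p,B)$ for $1\le p\le\infty$ and all large $n$.

\noindent{\rm (b)} Suppose that $\omega_m(E)<\gamma$ for some tangent set $E$. Then, along a subsequence, there are nonzero $P_n\in\Pi_{\gamma L_n}$ such that
$$
\|J_{m,L_n}P_n\|_{\nu_n;p}\big/\|P_n\|_{\mu;p}\to0,\qquad1\le p<\infty .
$$
For measures of the form {\rm(\ref{counting})} this holds for $p=\infty$ as well.
\end{prop}

\begin{Proof}
(a) Since $J_{m,\gamma L}$ and $J_{m,L}$ are comparable, we work with the latter. For $L=L_n$ and $P\in\Pi_{\gamma L}$, consider Peetre's maximal function
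$$
P^*(x):=\max_{y\in\XX}|P(y)|(1+L\rho(x,y))^{-d-1}.
$$
If $h\in\HH$ equals $1$ on $[0,\gamma]$, then the kernel $\Phi_{h,L}$ reproduces $P$. Proposition~\ref{kernelprop}(a) gives $J_{m,L}P\le cT_\mu|P|$. Since
$$
1+L\rho(x,w)\le(1+L\rho(x,y))(1+L\rho(y,w)),
$$
it also gives $P^*\le cT_\mu|P|$. By (\ref{schur}) we obtain the upper MZ inequality, together with
\begin{equation}\label{maximal}
\|P^*\|_{\mu;p}\le c\|P\|_{\mu;p},\qquad1\le p\le\infty .
\end{equation}

We claim that for every $\eta>0$ there is a constant $C$ such that
\begin{equation}\label{pointwise}
|P(x)|\le\eta P^*(x)+C\,T_{\nu_n}(J_{m,L_n}P)(x),\qquad n\ge C,\ P\in\Pi_{\gamma L_n},\ x\in\XX .
\end{equation}
Given the claim, we take norms in $L^p(\mu)$, use (\ref{schur}) and (\ref{maximal}), and choose $\eta$ small. This yields the lower MZ inequality with a constant independent of $p$.

Suppose that the claim fails. Then, along a subsequence, there are $P_n\in\Pi_{\gamma L_n}$ and $x_n\in\XX$ with
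$$
P_n^*(x_n)=1,\qquad|P_n(x_n)|>\eta,\qquad T_{\nu_n}(J_{m,L_n}P_n)(x_n)\to0 .
$$
Take a blow-up at the points $x_n$, and apply Lemma~\ref{convlemma} with $g_n=G_n=P_n$ and $s=d+1$. Along a further subsequence, $P_n\circ e_n$ converges smoothly on compact sets to a function $f$, and the rescaled measures converge to a tangent measure $\nu_\infty$. Let $E$ be the support of $\nu_\infty$.

We have $|f(0)|\ge\eta$ and $|f(z)|\le(1+|z|)^{d+1}$. The lemma also gives $f=K_h*f$ for every $h\in\HH$ which equals $1$ on $[0,\gamma]$. So $f$ has its spectrum in $\{|\xi|\le\gamma\}$, and its derivatives have polynomial growth. Moreover,
$$
\int_{\RR^d}(1+|z|)^{-d-1}J_mf\,d\nu_\infty\le\liminf_nT_{\nu_n}(J_{m,L_n}P_n)(x_n)=0 .
$$
Thus $f$ vanishes to order $m$ on $E$. Multiplying $f$ by $g\in\Sc_\delta$ with $g(0)=1$, and letting $\delta\to0$, we find $\omega_m(E)\le\gamma$. This contradiction proves (\ref{pointwise}).

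(b) Pass to a subsequence and a blow-up whose tangent measure $\nu_\infty$ has support $E$. Choose $\tau<\gamma$ and a nonzero $f\in\Sc_\tau$ which vanishes to order $m$ on $E$. Choose $h\in\HH$ equal to $1$ on $[0,\tau]$ and supported in $[-\gamma,\gamma]$. Let $\chi$ be a continuous function which equals $1$ near $0$ and is supported in $(-\iota,\iota)$. Put
$$
g_n(y):=\chi(\rho(x_n,y))\,f(e_n^{-1}(y)),
$$
extended by zero. Let $P_n=G_n$ be as in Lemma~\ref{convlemma}, with $s=-d-1$.

Then $P_n\in\Pi_{\gamma L_n}$, and $P_n\circ e_n\to K_h*f=f$. Hence $\|P_n\|_{\mu;p}\ge cL_n^{-d/p}$ for large $n$. On the other hand, for $p<\infty$, the lemma and (\ref{tail}) give
$$
L_n^d\int_\XX(J_{m,L_n}P_n)^p\,d\nu_n\to\int_{\RR^d}(J_mf)^p\,d\nu_\infty=0 .
$$
For measures of the form (\ref{counting}), the left side with $p=1$ is at least $\|J_{m,L_n}P_n\|_{\nu_n;\infty}$. This settles the case $p=\infty$.
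\end{Proof}

\subsection{Periodic sets}\label{periodicsect}

A \emph{periodic set} is a finite union of cosets of a lattice in $\RR^d$. We write $\dens(E)$ for its number of points per unit volume.

\begin{lemma}\label{starlemma}
For every $\lambda>1$ there is a periodic set $E$ with $\dens(E)\le\lambda^d\sigma_d$ and
$$
\lceil m/d\rceil\le\omega_m(E)\le\lambda\lceil m/d\rceil,\qquad m\ge1 .
$$
\end{lemma}

\begin{Proof}
The Euclidean norm of $e\in\RR^d$ is a constant multiple of the mean of $|v\cdot e|$ over unit vectors $v$. Take a Riemann sum for this mean and perturb it slightly. This gives rational vectors $v_1,\dots,v_K$, any $d$ of which are linearly independent, such that
\begin{equation}\label{zonotope}
|e|\le\sum_{j=1}^K|v_j\cdot e|\le\lambda|e|,\qquad e\in\RR^d .
\end{equation}
Consider the $K$ families of parallel hyperplanes $\{z:v_j\cdot z\in\theta_j+\pi\ZZ\}$. We choose $(\theta_j)\in\RR^K$ so that no point lies on $d+1$ of the hyperplanes. This excludes only a countable union of proper affine subspaces of $\RR^K$.

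For $0\le l\le d$, a \emph{flat of codimension $l$} is an intersection of $l$ hyperplanes from different families. The only flat of codimension $0$ is $\RR^d$. Let $E$ be the set of points which are flats of codimension $d$. It is periodic, because the $v_j$ are rational.

The zonotope $Z=\sum_j[-v_j,v_j]$ has volume $2^d\sum_I|\det(v_j)_{j\in I}|$, where $I$ runs over the sets of $d$ indices. By (\ref{zonotope}), $Z$ lies in the ball of radius $\lambda$. Hence
$$
\dens(E)=\pi^{-d}\sum_I|\det(v_j)_{j\in I}|=(2\pi)^{-d}\,{\rm vol}(Z)\le\lambda^d\sigma_d .
$$

Put $r=\lceil m/d\rceil$. The function $\prod_j\sin^r(v_j\cdot z-\theta_j)$ has its spectrum in $rZ$, and it vanishes to order $rd\ge m$ on $E$. Multiplying it by a nonzero element of $\Sc_\delta$, and letting $\delta\to0$, we get $\omega_m(E)\le\lambda r$.

For the lower bound, let $\tau<r$, and let $f\in\Sc_\tau$ vanish to order $m$ on $E$. We prove by downward induction on $l$ that
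\begin{equation}\label{flatsclaim}
f\mbox{ vanishes to order }1+l(r-1)\mbox{ on every flat of codimension }l .
\end{equation}
For $l=d$ this holds because $m\ge1+d(r-1)$. For $l=0$ it says that $f=0$, which is what we need.

Assume (\ref{flatsclaim}) for some $l\ge1$. Let $F$ be a flat of codimension $l-1$, and let $g=\partial^\alpha f$ with $|\alpha|\le(l-1)(r-1)$. Then $g\in\Sc_\tau$, and $g$ vanishes to order $r$ on every flat of codimension $l$. We must show that $g=0$ on $F$.

Fix a unit vector $e$ parallel to $F$. For almost every $a\in F$, the line $a+\RR e$ meets the hyperplanes not parallel to it at distinct points. If $l=d$, this follows from the choice of the $\theta_j$. If $l<d$, it follows because the flats of codimension $l+1$ contained in $F$ are countably many and have codimension two in $F$.

Each of these intersection points lies on a flat of codimension $l$. The $j$-th family contributes $|v_j\cdot e|/\pi$ of them per unit length. Consider the entire function $G(\zeta)=g(a+\zeta e)$. By (\ref{zonotope}), it has at least $2rt/\pi-O(1)$ zeros in $[-t,t]$, counted with multiplicity. It also satisfies $|G(\zeta)|\le ce^{\tau|\im\zeta|}$. If $G\not\equiv0$, then Jensen's formula on a disc of radius $R$, centered at a real point where $G\ne0$, gives
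$$
\frac{2rR}{\pi}-O(\log R)\le\frac{2\tau R}{\pi}+O(1).
$$
This is impossible for large $R$. So $G\equiv0$, and $g=0$ on $F$ by continuity. The induction is complete.
\end{Proof}

For the second construction we use a special case of the theorem of Alexander and Hirschowitz \cite[Theorem~1.1]{ah}. That theorem concerns an irreducible complex projective variety with an ample line bundle ${\mathcal L}$, and a bound $m$. It gives an $s_0$ such that for $s\ge s_0$, the restriction of the sections of ${\mathcal L}^s$ to any generic union of points of multiplicity at most $m$ has maximal rank.

We apply it to the toric variety of a lattice polytope $Q$. There the sections of ${\mathcal L}^s$ are the Laurent polynomials with exponents in $sQ$ \cite[Section~3.4]{fulton}. A point of multiplicity $m$ imposes $b_m$ linear conditions, so we obtain the following.

\begin{prop}\label{ahprop}
Let $Q\subset\RR^d$ be a lattice polytope with nonempty interior, and let $m\ge1$. There is an $s_0$ with the following property. Let $s\ge s_0$ and $N$ be integers with $Nb_m\ge|sQ\cap\ZZ^d|$. Then for all $(w_1,\dots,w_N)$ in a nonempty Zariski open subset of $(\CC\setminus\{0\})^{dN}$, no nonzero Laurent polynomial with exponents in $sQ$ vanishes to order $m$ at all of $w_1,\dots,w_N$.
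\end{prop}

This handles only finitely many values of $m$ at a time. Proposition~\ref{skodaprop} supplies all the others.

\begin{lemma}\label{genericlemma}
For every $\lambda>1$ there is a periodic set $E$ with $\dens(E)\le\lambda^d\sigma_d$ and
$$
\omega_m(E)\ge\lambda^{-1}b_m^{1/d},\qquad m\ge1 .
$$
\end{lemma}

\begin{Proof}
Choose $k$ with $(k/(k+d-1))^2\ge1/\lambda$. Choose $r>0$ and a lattice polytope $Q$ which contains the ball of radius $r$ about $0$, and whose volume is strictly less than $\lambda^d$ times that of this ball. For large $T$ and $m\le k$, put
$$
N=\lfloor\lambda^d\sigma_dT^d\rfloor,\qquad s_m=\Big\lceil r^{-1}\Big(\frac{b_m^{1/d}T}{2\pi}+\sqrt d\Big)\Big\rceil .
$$
As $T\to\infty$,
$$
|s_mQ\cap\ZZ^d|=(1+o(1))\,{\rm vol}(Q)\,(2\pi r)^{-d}b_mT^d .
$$
So we can fix $T$ such that Proposition~\ref{ahprop} applies to $s_m$ and $N$ for every $m\le k$. The compact torus is Zariski dense. Hence there are $t_1,\dots,t_N\in\RR^d$ such that the conclusion of that proposition holds for all $m\le k$ at the points $w_j=\exp(2\pi it_j/T)$, where the exponential is taken coordinatewise. Let $E=\{t_1,\dots,t_N\}+T\ZZ^d$. Its density is at most $\lambda^d\sigma_d$.

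Let $m\le k$ and $\tau=b_m^{1/d}$, and suppose that $f\in\Sc_\tau$ vanishes to order $m$ on $E$. For $\theta\in[0,2\pi/T)^d$, Poisson's formula gives
$$
\sum_{j\in\ZZ^d}f(z+Tj)e^{-i\theta\cdot(z+Tj)}=T^{-d}\sum_{\alpha\in\ZZ^d}\hat f(\theta+2\pi\alpha/T)\,e^{2\pi i\alpha\cdot z/T}.
$$
The left side vanishes to order $m$ at $t_1,\dots,t_N$. On the right side, only terms with $|\alpha|\le\tau T/(2\pi)+\sqrt d$ occur, and these $\alpha$ lie in $s_mQ$. Therefore all the coefficients vanish. As $\theta$ is arbitrary, $f=0$. This proves that $\omega_m(E)\ge b_m^{1/d}$ for $m\le k$.

Now let $m>k$. We have $k^d\le d!\,b_k$ and $d!\,b_m\le(m+d-1)^d$. So (\ref{flatexchange}) gives
$$
\omega_m(E)\ge\frac{m\,b_k^{1/d}}{k+d-1}\ge\frac{k}{k+d-1}\cdot\frac{m}{m+d-1}\,b_m^{1/d}\ge\lambda^{-1}b_m^{1/d}.
$$
\end{Proof}

The last lemma carries a periodic set to the manifold.

\begin{lemma}\label{transplantlemma}
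Let $E$ be a periodic set, and let $\lambda>1$. There are finite sets $\C_L\subset\XX$, $L\ge1$, such that
\begin{equation}\label{count}
\limsup_{L\to\infty}L^{-d}|\C_L|\le\lambda^{d+1}\dens(E)\,\mu(\XX),
\end{equation}
and such that the following hold for every sequence $L_n\to\infty$.

\noindent{\rm (a)} The measures {\rm(\ref{counting})} form a regular family, and each of its tangent sets $E'$ satisfies $\omega_m(E')\ge\omega_m(E)$ for all $m$.

\noindent{\rm (b)} Some tangent set $E'$ satisfies $\omega_m(E')\le\lambda\,\omega_m(E)$ for all $m$.
\end{lemma}

\begin{Proof}
Cover $\XX$ by small open geodesic balls $B_1,\dots,B_I$. Dilated normal coordinates give a parametrization $\psi_i$ of a neighborhood of $\overline{B_i}$ with
\begin{equation}\label{distortion}
\lambda^{-1}|v|\le|D\psi_i\,v|\le|v|,\qquad v\in\RR^d .
\end{equation}
The sets $W_i=B_i\setminus\bigcup_{j<i}B_j$ partition $\XX$, and their boundaries have measure zero. We can therefore choose finite unions $V_i$ of open cubes, with closures inside the domains of the $\psi_i$, such that the sets $U_i=\psi_i(V_i)$ satisfy
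$$
\overline{W_i}\subset U_i,\qquad\sum_i\mu(U_i)\le\lambda\mu(\XX).
$$
We may also arrange that the center $x^*$ of $B_1$ lies outside $\overline{U_i}$ for all $i>1$. Define
$$
\C_L:=\bigcup_i\psi_i(V_i\cap L^{-1}E).
$$
By (\ref{distortion}), ${\rm vol}(V_i)\le\lambda^d\mu(U_i)$, and (\ref{count}) follows. A ball of radius $1/L$ contains boundedly many points of $\C_L$, so the family is regular.

Consider a tangent set $E'$ arising from a blow-up at points $x_n$. After passing to a subsequence, $x_n$ converges to a point of some $U_i$. Put $y_n=\psi_i^{-1}(x_n)$. Along a further subsequence, the maps
$$
w\mapsto e_n^{-1}\big(\psi_i(y_n+w/L_n)\big)
$$
converge locally uniformly to a linear map $M$, and their inverses converge to $M^{-1}$. By (\ref{distortion}), $\|M\|\le1$ and $\|M^{-1}\|\le\lambda$. Since $E$ is periodic, we may also assume that $E-L_ny_n=E-a_n$ with $a_n\to a$.

Every node has mass one after rescaling. Hence $E'\supseteq M(E-a)$. If $x_n=x^*$ for all $n$, then only the first chart contributes, and $E'=M(E-a)$. Both assertions now follow from (\ref{linearchange}).
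\end{Proof}

\section{Proofs of the results in Section~\ref{mainsect}}\label{proofsect}

\noindent\textsc{Proof of Theorem~\ref{exchangetheo}.}
Suppose that the theorem is false. Then for every $n$ there are $L_n\ge n$, an exponent $q_n$, and a measure $\nu_n$ with
$$
\nu_n\in\MZ(L_n,k,p,A),\qquad\nu_n\notin\MZ(\gamma L_n,m,q_n,n).
$$
Since $|P|\le J_{k,L_n}P$, Lemma~\ref{reglemma} shows that $\{(\nu_n,L_n)\}$ is a regular family.

Let $E$ be any of its tangent sets. If $\omega_k(E)<1$, then Proposition~\ref{transferprop}(b) contradicts the lower MZ inequality for $\nu_n$. So $\omega_k(E)\ge1$, and (\ref{flatexchange}) gives
$$
\omega_m(E)\ge\frac{m}{k+d-1}>\gamma .
$$
By Proposition~\ref{transferprop}(a), there is a constant $B$ such that $\nu_n\in\MZ(\gamma L_n,m,q,B)$ for all $q$ and all large $n$. For large $n\ge B$ this is a contradiction.
\qed

\noindent\textsc{Proof of Theorem~\ref{intrinsictheo}.}
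Let $\gamma^*$ be the infimum of $\omega_m(E)$ over the tangent sets. Part (a) of Proposition~\ref{transferprop} gives $\gamma_m(\N;p)\ge\gamma^*$, and part (b) gives the reverse inequality. Taking the infimum over the tangent sets in (\ref{flatsandwich}) yields (\ref{sandwich}).
\qed

\noindent\textsc{Proof of Theorem~\ref{extremaltheo}.}
Choose $\lambda>1$ with $\lambda^{4d+1}<1+\e$.

For part (a), take the set of Lemma~\ref{starlemma} and dilate it by $\lambda^{-1}$. By (\ref{linearchange}), the resulting set $E$ satisfies
$$
\dens(E)\le\lambda^{2d}\sigma_d,\qquad\lambda\lceil m/d\rceil\le\omega_m(E)\le\lambda^2\lceil m/d\rceil .
$$
Let $\C_L$ be the sets given by Lemma~\ref{transplantlemma}. The bound on $|\C_L|$ follows from (\ref{count}) and (\ref{weyl}).

Consider any sequence $L_n\to\infty$. Every tangent set $E'$ has $\omega_m(E')>\lceil m/d\rceil$. So Proposition~\ref{transferprop}(a) shows that the MZ constants stay bounded along the sequence, uniformly in $p$. Some tangent set has
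$$
\omega_m(E')\le\lambda^3\lceil m/d\rceil<(1+\e)\lceil m/d\rceil .
$$
So Proposition~\ref{transferprop}(b) shows that the infimum in (\ref{failure}) tends to $0$ along a subsequence. Since the sequence $L_n$ was arbitrary, both assertions hold as $L\to\infty$.

For part (b), take the set of Lemma~\ref{genericlemma} and dilate it by $\lambda^{-2}$. The resulting set $E$ satisfies $\dens(E)\le\lambda^{3d}\sigma_d$ and $\omega_m(E)\ge\lambda b_m^{1/d}$ for all $m$. We conclude as before from Lemma~\ref{transplantlemma} and Proposition~\ref{transferprop}(a).
\qed

\noindent\textsc{Proof of Theorem~\ref{quadtheo}.}
(a) Let $\nu_n$ be positive quadrature measures of orders $L_n\to\infty$. They form a regular family by Lemma~\ref{reglemma}. As in the proof of Theorem~\ref{exchangetheo}, it suffices to show that $\omega_m(E)>\gamma$ whenever $E$ is the support of a tangent measure $\nu_\infty$.

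Let $\tau<1/2$. Choose $h\in\HH$ supported in $[-1,1]$ and equal to $1$ on $[0,2\tau]$. Exactness gives
$$
\int_\XX\Phi_{h,L_n}(e_n(z),y)\,d\nu_n(y)=h(0)=1 .
$$
By Proposition~\ref{kernelprop} and (\ref{tail}) we may pass to the limit, and we get $K_h*\nu_\infty=1$ on $\RR^d$.

If $f\in\Sc_\tau$, then $|f|^2\in\Sc_{2\tau}$, so $|f|^2=K_h*|f|^2$. Since $K_h$ is even, Fubini's theorem gives
$$
\int_{\RR^d}|f|^2\,d\nu_\infty=\int_{\RR^d}|f(z)|^2\,(K_h*\nu_\infty)(z)\,dz=\int_{\RR^d}|f(z)|^2\,dz .
$$
Thus no nonzero $f\in\Sc_\tau$ vanishes on $E$, and $\omega_1(E)\ge1/2$. Now $\omega_m(E)\ge\omega_1(E)$ by definition, and $\omega_m(E)\ge(m/d)\,\omega_1(E)$ by (\ref{flatexchange}). Hence $\omega_m(E)\ge\max(1/2,m/(2d))>\gamma$.

(b) By Carath\'eodory's theorem, there is a positive quadrature measure $\nu$ of order $L$ with at most $\dim\Pi_L$ nodes. If $\gamma>b_m^{1/d}$, then (\ref{weyl}) gives $\dim\Pi_{\gamma L}>b_m\dim\Pi_L$ for large $L$. So some nonzero $P\in\Pi_{\gamma L}$ has $J_{m,L}P=0$ at all the nodes, and the lower MZ inequality fails. Finally,
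$$
b_m^{1/d}\le\frac{e(m+d-1)}{d}\le4e\max\Big(\frac12,\frac m{2d}\Big).
$$
\qed

\end{document}
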